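\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}

\title{Singular limit laws for translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bufetov, the normalised ergodic integrals of a typical translation flow are asymptotically described by a family of compactly supported laws. We prove that in genus two almost all of these laws are singular continuous, with dimension strictly between 0 and 1. In every genus at least two we show that almost all of the laws have H\"older distribution functions, that the joint law of all the deviation terms is singular, and that choosing the time at random, instead of the starting point, gives absolutely continuous laws. The singularity comes from continuous circle-valued functions built from stable classes, as in Tumarkin's work on the wind-tree model.
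\end{abstract}

\maketitle

\section{Introduction}

The vertical flow $(\varphi_t)$ on a typical translation surface $(M,\omega)$ of genus $g\geq2$ is uniquely ergodic, and its ergodic integrals $\int_0^T f(\varphi_tp)\,\ud t$ deviate from their mean by a power of $T$. By the work of Zorich \cite{Zo} and Forni \cite{Fo}, the powers which occur are the Lyapunov exponents $1>\lambda_2\geq\dots\geq\lambda_g$ of the Kontsevich-Zorich cocycle.

Bufetov \cite{Bu} turned these estimates into a limit theorem. He constructed cocycles $\Phi_v(p,\tau)$ over the flow, indexed by the classes $v$ in a $(g-1)$-dimensional space $E^+_0\subset H^1(M,\R)$. They approximate the ergodic integrals of Lipschitz functions of zero mean up to $O(T^\varepsilon)$. Suppose that $\lambda_2$ is positive and simple, and let $v_2$ span its Oseledets space. Denote by $\mm(\omega)$ the law of $\Phi_{v_2}(p,1)$, scaled to have variance one, where $p$ is distributed according to area. For almost every $\omega$, and every Lipschitz $f$ of zero mean outside a hyperplane, the law of the normalised integral $\int_0^Tf(\varphi_tp)\,\ud t$ is asymptotic, up to a reflection, to $\mm(g_{\log T}\omega)$. Here $(g_t)$ is the Teichm\"uller flow.

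The laws $\mm(\omega)$ thus take the place of the Gaussian for translation flows. They have compact support, and Bufetov showed that some of them have atoms. His theorem leaves two basic questions about the typical law:
\begin{itemize}
\item Does it have atoms?
\item If not, does it have a density?
\end{itemize}
As far as we know, neither has been answered in any stratum. We answer the first in every genus, and the second, in the negative, in genus two.

Let $\cH$ be a connected component of a stratum of unit-area abelian differentials. Call an ergodic $g_t$-invariant probability measure $\PP$ on $\cH$ \emph{hyperbolic} if $\lambda_g>0$. The Masur-Veech measure is hyperbolic \cite{Fo} and has simple exponents \cite{AV}. In genus two every ergodic $SL(2,\R)$-invariant probability measure is hyperbolic \cite{Ba}.

\begin{thm}\label{thm:main}
Let $g=2$ and let $\PP$ be hyperbolic. There is $\delta>0$ such that for $\PP$-almost every $\omega$, the law $\mm(\omega)$ is carried by a set of Hausdorff dimension at most $1-\delta$, and vanishes on all sets of Hausdorff dimension less than $\delta$. In particular it is singular and has no atoms. Its Fourier transform does not tend to zero at infinity.
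\end{thm}

\begin{rem}
The singularity cannot be seen on the support, which is an interval. Indeed, $\Phi_{v_2}(\cdot,1)$ is continuous off the incoming separatrices of length one, and their complement is connected.
\end{rem}

We deduce Theorem \ref{thm:main} from a result valid in all genera. Let $\mu_{v,\tau}$ be the law of $\Phi_v(\cdot,\tau)$. Let $\mu_\tau$ be the joint law of all these variables, that is, the law of the linear form $v\mapsto\Phi_v(\cdot,\tau)$ in $(E_0^+)^*\cong\R^{g-1}$. For a measure $\mu$ on $\R$, write $I_\beta(\mu)=\iint|z-z'|^{-\beta}\,\ud\mu(z)\,\ud\mu(z')$.

\begin{thm}\label{thm:general}
Let $g\geq2$ and let $\PP$ be hyperbolic. There are $\delta,\beta\in(0,1)$ such that the following hold for $\PP$-almost every $\omega$.
\begin{enumerate}
\item For almost every $\tau>0$, the law $\mu_\tau$ is carried by a set of Hausdorff dimension at most $g-1-\delta$, and its Fourier transform does not tend to zero at infinity.
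\item For every non-zero $v\in E_0^+$ and almost every $\tau>0$, we have $I_\beta(\mu_{v,\tau})<\infty$.
\end{enumerate}
If $\lambda_2$ is simple, then $\mm(\omega)$ has a $\beta/2$-H\"older distribution function for almost every $\omega$.
\end{thm}

\begin{rem}
For $g\geq3$, the law $\mm(\omega)$ is only a marginal of the singular measure $\mu_1$. We do not decide whether this marginal has a density.
\end{rem}

One can also fix the starting point and choose the time at random. This gives the \emph{temporal} laws of Dolgopyat and Sarig \cite{DS}, studied for substitutions by Paquette and Son \cite{PS}. For these the answer is the opposite one.

\begin{thm}\label{thm:temporal}
Let $g\geq2$. For Masur-Veech almost every $\omega$, every $T>0$ and every $p$ whose orbit avoids the zeros of $\omega$, the image of Lebesgue measure on $[0,T]$ under $\tau\mapsto\Phi_{v_2}(p,\tau)$ has a density in $L^2(\R)$. The graph of this function has Hausdorff dimension $2-\lambda_2$.
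\end{thm}

Our method comes from Tumarkin's paper \cite{Tu} on the wind-tree model, which builds on \cite{FU,MMY1}. There a stable class is written in terms of integer classes, and its continuous transfer function is reduced modulo a lattice to give an invariant function. We apply the same mechanism to an integer class $n=n^++n^-$, split into its unstable and stable parts. It shows that the cocycle $\Phi_{n^+}$ is a coboundary modulo 1. Renormalising, we find a lacunary sequence of characters which fail to equidistribute for $\mu_\tau$. This is an analogue of the singularity of Bernoulli convolutions with Pisot parameter, found by Erd\H{o}s \cite{Er} and sharpened by Garsia \cite{Ga}.

For the lower bounds we adapt a second argument of \cite{Tu}, which finds gaps in the level sets of a transfer function. A similar argument for graphs is due to Przytycki and Urba\'nski \cite{PU}. For Theorem \ref{thm:temporal} we combine it with Kaufman's method for projections \cite{Ka}, and with an observation of Marmi, Moussa and Yoccoz \cite{MMY2}: changing the horizontal periods adds a linear function to $\Phi_{v_2}(p,\cdot)$.

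Section \ref{sec:background} contains the background. In Section \ref{sec:functions} we construct the cocycles and the circle-valued functions, and in Section \ref{sec:singular} we prove singularity. In Section \ref{sec:gaps} we find the gaps and complete the proofs of Theorems \ref{thm:general} and \ref{thm:main}. Section \ref{sec:temporal} treats random times.

\section{Background on translation surfaces}\label{sec:background}

Let $(M,\omega)$ be a compact translation surface of area one, with set of zeros $\Sigma$ and area measure $m$. Write $\omega=\ud x+i\,\ud y$, so that $g_t\omega=e^t\ud x+ie^{-t}\ud y$. We regard all the $g_t\omega$ as structures on the same surface $M$. A point is \emph{regular} if its vertical orbit never meets $\Sigma$. Segments and rectangles are always disjoint from $\Sigma$, and rectangles have horizontal and vertical sides. Throughout, $g\geq2$ and $\PP$ is hyperbolic.

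\subsection{The Kontsevich-Zorich cocycle}
For $v\in H^1(M,\R)$ put
\[|v|_t=\sup_\gamma\frac{|v(\gamma)|}{\operatorname{length}_{g_t\omega}(\gamma)},\]
where $\gamma$ runs over closed curves. These norms satisfy $|v|_t\leq e^{|t-s|}|v|_s$, so the Oseledets theorem applies to them. They are comparable to the Hodge norm over compact subsets of $\cH$, so by recurrence they give the usual exponents and subspaces. For almost every $\omega$ we obtain
\[H^1(M,\R)=E^+\oplus E^-,\qquad \dim E^\pm=g,\]
where $|v|_{-t}$ decays exponentially as $t\to+\infty$ for $v\in E^+$, and $|v|_t$ does so for $v\in E^-$. The top exponent $1$ is simple \cite{Fo} and belongs to $[\ud y]$. We have
\[E^+=\R[\ud y]\oplus E_0^+,\qquad E_0^+=\Big\{v\in E^+:\int_M\ud x\wedge v=0\Big\},\]
and the exponents on $E_0^+$ are $\lambda_2,\dots,\lambda_g$. These subspaces are the same for all $g_t\omega$.

\subsection{Typical surfaces}
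The function $t\mapsto\log\diam(g_t\omega)$ is 1-Lipschitz. Birkhoff's theorem applied to its increments, together with recurrence, gives almost surely
\begin{equation}\label{eq:diam}
\log\diam(g_t\omega)=o(|t|)\qquad(t\to\pm\infty).
\end{equation}
Call $\omega$ \emph{typical} if it satisfies \eqref{eq:diam} and the Oseledets theorem, and its geodesic is recurrent in $\cH$ in both directions. A typical surface has no horizontal or vertical saddle connections, so both flows are minimal. They are uniquely ergodic by Masur's criterion \cite{Mas}. We use three standard consequences.
\begin{enumerate}
\item[(F1)] Given a vertical segment $J$ and $T>0$, every vertical segment of length at most $T$ can be cut into a bounded number of pieces, the interior of each of which is carried into $J$ by the horizontal flow without meeting $\Sigma$.
\item[(F2)] Given a rectangle, every sufficiently long vertical segment crosses it from bottom to top.
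\item[(F3)] For $f\in C(M)$, the average of $f$ over a vertical segment tends to $\int f\,\ud m$ uniformly as the length tends to infinity.
\end{enumerate}

\subsection{Good times}
All the objects below depend measurably on $\omega$. So an estimate which holds for every typical $\omega$ with some constants holds with fixed constants on a set $K$ of positive measure. We will use such estimates at the visits of the backward geodesic to $K$.

\begin{lemma}\label{lem:times}
Let $\PP(K)>0$, $L\geq1$ and $\Lambda=3L/\PP(K)$. For almost every $\omega$ there are times $0\leq t_1<t_2<\dots$ with $g_{-t_k}\omega\in K$ and $t_{k+1}-t_k\geq L$, such that
\begin{enumerate}
\item $t_k\leq\Lambda k$ for all large $k$;
\item for every $\eta>0$ and all large $t$, at least $\eta t/\Lambda$ of the times lie in $[t,(1+\eta)t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Birkhoff's theorem the set $S=\{t\geq0:g_{-t}\omega\in K\}$ has density $\PP(K)$. Pick a point of $S$ in each interval $[jL,(j+1)L)$ which meets $S$, and keep every second point. Any interval $I$ contains at least $\Leb(S\cap I)/(2L)-2$ of the points kept. This gives both claims.
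\end{proof}

Suppose that we are also given constants $0<r<1\leq R$ with $e^L\geq8R/r$. We then denote by $\cD_k$ the partition of $\R^d$ into dyadic cubes of side $\ell_k$, where $\ell_k$ is the power of 2 in $[Re^{-t_k},2Re^{-t_k})$. The dimension $d$ will be 1, 2 or 3. Note that
\begin{equation}\label{eq:scales}
\ell_{k+1}\leq re^{-t_k}/4,
\end{equation}
and in particular $\cD_{k+1}$ refines $\cD_k$.

\section{Construction of circle-valued functions}\label{sec:functions}

In this section $\omega$ is typical. Let $\tilde M$ be the cover of $M$ with deck group $H_1(M,\Z)$, and fix $p_0\in\tilde M$. A \emph{primitive} of $v\in H^1(M,\R)$ is a continuous function $H:\tilde M\to\R$ with $H(p_0)=0$ and $H(\gamma\cdot p)=H(p)+v(\gamma)$ for all $\gamma\in H_1(M,\Z)$.

\subsection{Primitives of stable and unstable classes}
The next statement is known in several forms \cite{Fo,MMY1,Bu}. We include a short proof.

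\begin{prop}\label{prop:primitive}
Every $v\in E^+$ has a unique primitive $H_v$ which is constant on horizontal segments. Every $v\in E^-$ has a unique primitive $H_v$ which is constant on vertical segments.
\end{prop}
\begin{proof}
Let $v\in E^+$, let $d_k$ be the flat distance on $\tilde M$ defined by $g_{-k}\omega$, and set
\[H^{(k)}(p)=\inf_{\gamma\in H_1(M,\Z)}\big(v(\gamma)+|v|_{-k}\,d_k(p,\gamma\cdot p_0)\big).\]
Since $|v(\gamma)|\leq|v|_{-k}\,d_k(p_0,\gamma\cdot p_0)$, this is a primitive of $v$, and it is $|v|_{-k}$-Lipschitz for $d_k$. The function $H^{(k+1)}$ is $e^2|v|_{-k}$-Lipschitz for $d_k$. The difference of the two descends to $M$ and vanishes at a point, so
\[\|H^{(k+1)}-H^{(k)}\|_\infty\leq(1+e^2)\,|v|_{-k}\diam(g_{-k}\omega).\]
This is summable by \eqref{eq:diam}, so $H^{(k)}$ converges uniformly to a primitive $H_v$. On a horizontal segment of length $\ell$, the function $H^{(k)}$ varies by at most $|v|_{-k}e^{-k}\ell$. Hence $H_v$ is constant there.

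Two such primitives differ by a continuous function on $M$ which is constant on a dense horizontal leaf, so they agree. The case of $E^-$ is symmetric.
\end{proof}

By uniqueness, $H_v$ is linear in $v$ on each of $E^\pm$, and it does not change when $\omega$ is replaced by $g_t\omega$. We write $y=H_{[\ud y]}$. For $v\in E^+$ and a regular point $p$ with lift $\tilde p$, put
\[\Phi_v(p,\tau)=H_v(\tilde\varphi_\tau\tilde p)-H_v(\tilde p),\]
where $\tilde\varphi$ is the lifted flow. Then $\Phi_{[\ud y]}(p,\tau)=\tau$, and
\begin{equation}\label{eq:scaling}
\Phi_v^{g_t\omega}(p,\tau)=\Phi_v^\omega(p,e^t\tau).
\end{equation}

These are the cocycles of \cite{Bu}. Indeed, Bufetov's cocycles are H\"older in time and invariant under horizontal holonomy. Summing one of them over the vertical sides of staircase paths gives a primitive of its cohomology class which is constant on horizontal segments, so uniqueness applies.

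\subsection{Integer classes}
For any class $u=u^++u^-$ with $u^\pm\in E^\pm$, let $H_u=H_{u^+}+H_{u^-}$. If $n\in H^1(M,\Z)$, then
\[f_n=\exp(2\pi iH_n)\]
descends to a continuous function on $M$. Since $H_{n^-}$ is invariant under the vertical flow,
\begin{equation}\label{eq:key}
\exp\big(2\pi i\,\Phi_{n^+}(p,\tau)\big)=f_n(\varphi_\tau p)\,\overline{f_n(p)}.
\end{equation}
In other words, $f_n(p)e^{-2\pi iz}$ is an invariant function for the skew-product flow on $M\times\R$ defined by $\Phi_{n^+}$. This is the counterpart of the invariant function of \cite{Tu}.

\begin{lemma}\label{lem:mean}
There is $n\in H^1(M,\Z)$ with $\int f_n\,\ud m\neq0$ and $n^+\notin\R[\ud y]$.
\end{lemma}
\begin{proof}
For $p\in\tilde M$, the linear form $u\mapsto H_u(p)$ is an element $\tilde F(p)$ of $H_1(M,\R)$. The map $\tilde F$ descends to
\[F:M\to H_1(M,\R)/H_1(M,\Z),\]
and the $f_n$ are the compositions of $F$ with the characters of this torus. (For a closed geodesic, $F$ is the map studied by Fathi \cite{Fa}.)

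Choose a non-zero $v\in E_0^+$, which is possible since $g\geq2$. In a suitable basis, the first two coordinates of $\tilde F$ are $y$ and $H_v$. On a rectangle $H_v$ is a continuous function of $y$, so the pair $(y,H_v)$ ranges over a graph, which has zero area. Countably many rectangles and points cover $\tilde M$. Hence $F(M)$ has zero Haar measure, and $F_*m$ is not the Haar measure. It follows that $\int f_n\,\ud m\neq0$ for some $n\neq0$.

Suppose that $n^+=b[\ud y]$. Then \eqref{eq:key} gives $f_n\circ\varphi_\tau=e^{2\pi ib\tau}f_n$, and integrating shows that $b=0$. By minimality $f_n$ is constant. So $H_n$ is constant and $n=0$, a contradiction.
\end{proof}

\section{Singularity of the joint law}\label{sec:singular}

\subsection{A lacunary sequence of frequencies}
Put $\theta=\lambda_g/2$. By Lemma \ref{lem:mean}, the Oseledets theorem, (F3) and uniform continuity, there are constants $a,r\in(0,1)$ and $R\geq1$, and a set $K$ of positive measure, with the following property. Every $\omega\in K$ has an integer class $n$, with $n^+=w+b[\ud y]$ and $w\in E_0^+$, such that
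\begin{enumerate}[(a)]
\item $a\leq|w|_0\leq a^{-1}$ and $|\int f_n\,\ud m|^2\geq a$;
\item $|v|_{-t}\leq a^{-1}e^{-\theta t}|v|_0$ for all $v\in E^+$ and $t\geq0$;
\item the average of $f_n$ over any vertical segment of length at least $R$ is within $a/10$ of $\int f_n\,\ud m$;
\item $f_n$ varies by at most $a/10$ on any vertical segment of length at most $r$.
\end{enumerate}
Choose $L$ so large that $e^L\geq8R/r$ and $a^{-2}\sum_{j\geq1}e^{-\theta Lj}\leq a/2$. Let $\Lambda$ be as in Lemma \ref{lem:times} and put
\[\delta=\frac{a^2}{64\Lambda}.\]

For the rest of this section fix a typical $\omega$ for which Lemma \ref{lem:times} provides times $t_k$. Let $n_k$ be the integer class attached to $g_{-t_k}\omega\in K$, and write $n_k^+=w_k+b_k[\ud y]$ with $w_k\in E_0^+$.

\begin{lemma}\label{lem:lacunary}
We have $|w_k|_0\leq a^{-1}e^{t_k}$. Moreover there is $c>0$ such that for all $k$ and all $\epsilon_1,\dots,\epsilon_k\in\{-1,0,1\}$ with $\epsilon_k\neq0$,
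\[|\epsilon_1w_1+\dots+\epsilon_kw_k|_0\geq ce^{\theta t_k}.\]
\end{lemma}
\begin{proof}
The first claim follows from $|w_k|_{-t_k}\leq a^{-1}$. For $j<k$, properties (a) and (b) at $g_{-t_j}\omega$ give $|w_j|_{-t_k}\leq a^{-2}e^{-\theta L(k-j)}$. Since $|w_k|_{-t_k}\geq a$, the choice of $L$ gives $|\sum_j\epsilon_jw_j|_{-t_k}\geq a/2$. Finally, $|v|_{-t}\leq C(\omega)e^{-\theta t}|v|_0$ for all $v\in E^+$ and $t\geq0$.
\end{proof}

For $\tau\in\R$ and $z\in(E_0^+)^*$ put $u_{k,\tau}(z)=\cos2\pi(z(w_k)+b_k\tau)$, and define
\[A_{N,\tau}=\Big\{z:\sum_{k=1}^Nu_{k,\tau}(z)\geq\frac{aN}2\Big\},\qquad A_\tau=\bigcup_{N_0}\bigcap_{N\geq N_0}A_{N,\tau}.\]
We show that $A_\tau$ is small, and then that it carries $\mu_\tau$.

\subsection{Bounding the dimension from above}

\begin{lemma}\label{lem:small}
For every $\tau$ we have $\dim_HA_\tau\leq g-1-\delta$.
\end{lemma}
\begin{proof}
Give $(E_0^+)^*$ the norm dual to $|\cdot|_0$ and fix a ball $B$ in it. Choose a Schwartz function $\psi\geq0$ which is at least $1$ on the 1-neighbourhood of $B$, and whose Fourier transform is supported in $\{|w|_0<c\}$. Consider the Riesz product
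\[P_N=\prod_{k=1}^N\Big(1+\frac a8u_{k,\tau}\Big)>0.\]
By Lemma \ref{lem:lacunary}, $P_N-1$ is a combination of characters whose frequencies have norm at least $c$. Hence $\int\psi P_N=\int\psi$.

Let $\rho_N=a^2e^{-t_N}/(8\pi)$. Moving $z$ by at most $\rho_N$ changes each $u_{k,\tau}$ with $k\leq N$ by at most $a/4$. So $\sum_{k\leq N}u_{k,\tau}\geq aN/4$ on the $\rho_N$-neighbourhood of $A_{N,\tau}$. Since $\log(1+s)\geq s-s^2$ for $|s|\leq1/2$, on this neighbourhood
\[\log P_N\geq\frac{a^2N}{32}-\frac{a^2N}{64}=\frac{a^2N}{64}\geq\delta t_N\]
for all large $N$. Therefore the $\rho_N$-neighbourhood of $A_{N,\tau}\cap B$ has volume at most $e^{-\delta t_N}\int\psi=O(\rho_N^\delta)$.

Taking a maximal $2\rho_N$-separated subset, we cover $A_{N,\tau}\cap B$ by $O(\rho_N^{-(g-1-\delta)})$ balls of radius $2\rho_N$. Thus $B\cap\bigcap_{N\geq N_0}A_{N,\tau}$ has dimension at most $g-1-\delta$, and $A_\tau$ is a countable union of such sets.
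\end{proof}

\begin{lemma}\label{lem:bias}
For almost every $\tau$ and $\mu_\tau$-almost every $z$,
\[\liminf_{N\to\infty}\frac1N\sum_{k=1}^Nu_{k,\tau}(z)\geq\frac{3a}5.\]
\end{lemma}
\begin{proof}
Fix a regular point $p$, and define functions on $\R^2$ by
\[X_k(s,s')=\operatorname{Re}\Big(f_{n_k}(\varphi_{s'}p)\,\overline{f_{n_k}(\varphi_sp)}\Big).\]
Write $\EE[\,\cdot\mid\cD_k]$ for averaging over the squares of $\cD_k$. Passing from $\omega$ to $g_{-t_k}\omega$ multiplies vertical lengths by $e^{t_k}$.

The average of the product in the definition of $X_k$ over a square of $\cD_k$ is a product of two averages, and (c) applies to each of them. With (a) this gives
\[\EE[X_k\mid\cD_k]\geq a-a/5.\]
By (d) and \eqref{eq:scales}, $X_k$ varies by at most $a/5$ on each square of $\cD_{k+1}$. Hence
\[X_k\geq\frac{3a}5+Y_k,\qquad\text{where}\quad Y_k=\EE[X_k\mid\cD_{k+1}]-\EE[X_k\mid\cD_k].\]
On each square of $\cD_1$ the $Y_k$ are martingale differences bounded by 2, so $\frac1N\sum_{k\leq N}Y_k\to0$ almost everywhere. Thus $\liminf\frac1N\sum_{k\leq N}X_k(s,s+\tau)\geq3a/5$ for almost every $(s,\tau)$.

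By \eqref{eq:key},
\[X_k(s,s+\tau)=\cos2\pi\big(\Phi_{w_k}(\varphi_sp,\tau)+b_k\tau\big).\]
This is the value of $u_{k,\tau}$ at the linear form $v\mapsto\Phi_v(\varphi_sp,\tau)$. When $p$ has law $m$, this form has law $\mu_\tau$ for every $s$. The lemma follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
For almost every $\tau$, Lemma \ref{lem:bias} gives $\mu_\tau(A_\tau)=1$, and Lemma \ref{lem:small} bounds the dimension of $A_\tau$. Lemma \ref{lem:bias} and Fatou's lemma also give $\limsup_k|\hat\mu_\tau(w_k)|\geq3a/5$, while $|w_k|_0\to\infty$ by Lemma \ref{lem:lacunary}.
\end{proof}

\section{Gaps in level sets and absence of atoms}\label{sec:gaps}

The constants and the set $K$ are chosen afresh in this section. For $v\in E_0^+$ and a regular point $p$, put $V(s)=\Phi_v(p,s)$ and
\begin{align*}
D(s,u,\tau)&=V(s+u+\tau)-V(s+u)-V(s+\tau)+V(s)\\
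&=\Phi_v(\varphi_{s+u}p,\tau)-\Phi_v(\varphi_sp,\tau).
\end{align*}
The letter $G$ denotes either the function $D$ on $\R^3$, or the function $V-z$ on $\R$ for some $z\in\R$. The second case will be used in Section \ref{sec:temporal}.

\subsection{Finding gaps}

\begin{lemma}\label{lem:gap}
For typical $\omega$ there are $a,r\in(0,1)$ and $R\geq1$ such that, for all $v$, $p$ and $G$ as above, every cube of side $R$ contains a cube of side $r$ on which $|G|\geq a|v|_0$.
\end{lemma}
\begin{proof}
Fix a rectangle and let $J$ be one of its vertical sides. Suppose that $H_v$ is an affine function of $y$ on a lift of $J$, with slope $c$. By (F1), the continuous function $H_v-cy$ is piecewise constant, and hence constant, on every vertical segment. It is also constant on horizontal segments, so it is constant on $\tilde M$. Thus $v=c[\ud y]$, which for $v\in E_0^+$ means that $v=0$.

Consequently the largest absolute value of a second difference of $H_v$ along $J$ is a norm on $E_0^+$. It is at least $8a|v|_0$ for some $a\in(0,1)$. By (F2) there is $R\geq1$, independent of $v$ and $p$, such that every interval of length $R$ contains points $\sigma\leq\sigma+q\leq\sigma+2q$ with
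\begin{equation}\label{eq:second}
|V(\sigma)-2V(\sigma+q)+V(\sigma+2q)|\geq8a|v|_0.
\end{equation}
For any $z$, we have $|V-z|\geq2a|v|_0$ at one of these three points.

Now consider a cube $(s_0,u_0,\tau_0)+[0,R]^3$. Choose $\sigma$ and $q$ as in \eqref{eq:second} for the interval $s_0+u_0+\tau_0+[0,R]$, and put $s=\sigma-u_0-\tau_0$. The four points $(s,u_0+iq,\tau_0+jq)$ with $i,j\in\{0,1\}$ lie in the cube. Only the first term of $D$ depends on both $u$ and $\tau$, so
\[\sum_{i,j}(-1)^{i+j}D(s,u_0+iq,\tau_0+jq)=V(\sigma)-2V(\sigma+q)+V(\sigma+2q).\]
Hence $|D|\geq2a|v|_0$ at one of the four points.

Finally, $H_v$ is uniformly continuous and linear in $v$. So there is $r\in(0,1)$, independent of $v$ and $p$, such that $|V(s)-V(s')|\leq a|v|_0/4$ whenever $|s-s'|\leq3r$. Any subcube of side $r$ containing the point found above has the required property.
\end{proof}

Fix $a,r,R$ for which Lemma \ref{lem:gap} holds on a set $K$ of positive measure. Take $L=\log(8R/r)$, and let $\Lambda$, $t_k$ and $\cD_k$ be as in Section \ref{sec:background}. Put $\kappa=(r/4R)^3$.

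\begin{prop}\label{prop:sublevel}
For almost every $\omega$, all $v$, $p$ and $G$ as above, all $j\leq k$ and every cube $Q\in\cD_j$,
\[\Leb\Big\{\xi\in Q:|G(\xi)|<a\min_{j\leq i\leq k}|v|_{-t_i}\Big\}\leq(1-\kappa)^{k-j+1}\Leb(Q).\]
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:gap} to $g_{-t_i}\omega$ and use \eqref{eq:scaling}. We find that every cube of $\cD_i$ contains a cube of side $re^{-t_i}$ on which $|G|\geq a|v|_{-t_i}$. By \eqref{eq:scales}, the cubes of $\cD_{i+1}$ inside this gap have total volume at least $(re^{-t_i}/2)^d\geq\kappa\ell_i^d$.

For $i=j,\dots,k$ in turn, remove these cubes from each remaining cube of $\cD_i$ in $Q$. Each step removes a proportion at least $\kappa$ of what remains, and no point of the set in the statement is removed.
\end{proof}

\subsection{Bounding the dimension from below}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Choose $\beta\in(0,1)$ with $e^{\beta\Lambda}(1-\kappa)<1$. Fix $v\neq0$ and $T>0$, and let $B=[0,1]\times[-1,1]\times[0,T]$. For large $k$ and $i\leq k$ we have $|v|_{-t_i}\geq e^{-\Lambda k}|v|_0$. Proposition \ref{prop:sublevel} with $j=1$ therefore gives
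\[\Leb\{\xi\in B:|D(\xi)|<ae^{-\Lambda k}|v|_0\}\leq C(1-\kappa)^k,\]
with $C$ independent of $p$ and $k$. Summing over $k$, we see that $\int_B|D|^{-\beta}$ is bounded independently of $p$.

Let $\mu_{v,\tau}^p$ be the law of $\Phi_v(\varphi_sp,\tau)$ when $s$ is uniform in $[0,1]$. By the definition of $D$,
\[\int_0^TI_\beta(\mu_{v,\tau}^p)\,\ud\tau\leq\int_B|D|^{-\beta}.\]
Since $m$ is invariant, $\mu_{v,\tau}=\int\mu^p_{v,\tau}\,\ud m(p)$. Recall that $I_\beta(\mu)=c_\beta\int|\hat\mu(\xi)|^2|\xi|^{\beta-1}\,\ud\xi$ for compactly supported measures on $\R$ \cite[Chapter 12]{Mat}. By the Cauchy-Schwarz inequality, $I_\beta(\mu_{v,\tau})\leq\int I_\beta(\mu^p_{v,\tau})\,\ud m(p)$. Hence $\int_0^TI_\beta(\mu_{v,\tau})\,\ud\tau<\infty$ for every $T$.
\end{proof}

\subsection{Application to the limit laws}

\begin{proof}[End of the proof of Theorem \ref{thm:general}, and proof of Theorem \ref{thm:main}]
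Suppose that $\lambda_2$ is simple. By \eqref{eq:scaling}, the law $\mu_{v_2,\tau}$ for $\omega$ is a linear rescaling of $\mm(g_{\log\tau}\omega)$. The measure $\PP$ is invariant. So by Fubini's theorem, a measurable scale-invariant property which holds for $\mu_{v_2,\tau}$ for almost every $(\omega,\tau)$ holds for $\mm(\omega)$ for almost every $\omega$.

Part (2) of Theorem \ref{thm:general} thus gives $I_\beta(\mm(\omega))<\infty$ almost surely. For every interval $I$ we have $\mm(\omega)(I)^2\leq I_\beta(\mm(\omega))\,|I|^\beta$, so the distribution function is $\beta/2$-H\"older. In particular $\mm(\omega)$ vanishes on sets of Hausdorff dimension less than $\beta/2$.

If $g=2$, then $\lambda_2$ is simple and $E_0^+=\R v_2$, so $\mu_\tau$ is identified with $\mu_{v_2,\tau}$. Part (1) gives the remaining assertions of Theorem \ref{thm:main}, after replacing $\delta$ by $\min(\delta,\beta/2)$.
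\end{proof}

\section{Absolute continuity for random times}\label{sec:temporal}

Now let $\PP$ be the Masur-Veech measure. We keep the notation of Section \ref{sec:gaps}, with $v=v_2$. The \emph{occupation measure} of a function on a segment is the image of the length measure under that function.

\subsection{Adding a linear function}

\begin{lemma}\label{lem:drift}
For almost every $\omega$, every regular $p$ and almost every $c\in[-1,1]$, the occupation measure $\nu_c$ of $V(s)-cs$ on $[0,1]$ has a density in $L^2$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $(1+\eta)\lambda_2<1$. Let $\rho=e^{-t}$ be small, and let $t_j,\dots,t_k$ be the good times in $[t,(1+\eta)t]$. Then $k-j+1\geq\eta t/\Lambda$ and $\ell_j\leq2R\rho$. Since $|v|_{-t_i}=e^{-\lambda_2t_i+o(t_i)}$, we also have $a|v|_{-t_i}>2\rho$ for $j\leq i\leq k$. Apply Proposition \ref{prop:sublevel} with $G=V-V(s)$ to the intervals of $\cD_j$ which meet $[s-\rho,s+\rho]$. We obtain $\zeta>0$ and $C$, independent of $s$ and $\rho$, such that
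\[\Leb\{s':|s'-s|\leq\rho,\ |V(s')-V(s)|\leq2\rho\}\leq C\rho^{1+\zeta}.\]
Let $W=\{(s,s')\in[0,1]^2:|V(s')-V(s)|\leq2|s'-s|\}$. Summing over dyadic values of $\rho$ shows that $\iint_W|s-s'|^{-1}\,\ud s\,\ud s'<\infty$.

Put $N_\varepsilon(c)=\varepsilon^{-1}(\nu_c\times\nu_c)\{|z-z'|\leq\varepsilon\}$. If $|s-s'|\geq\varepsilon$, the set of $c\in[-1,1]$ with $|V(s')-V(s)-c(s'-s)|\leq\varepsilon$ has length at most $2\varepsilon/|s-s'|$, and it is empty unless $(s,s')\in W$. The remaining pairs $(s,s')$ have area at most $2\varepsilon$. Hence
\[\int_{-1}^1N_\varepsilon(c)\,\ud c\leq4+2\iint_W\frac{\ud s\,\ud s'}{|s-s'|}.\]
By Fatou's lemma, $\liminf_{\varepsilon\to0}N_\varepsilon(c)<\infty$ for almost every $c$. Since $\|\nu_c*\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}\|_2^2\leq N_\varepsilon(c)$, weak compactness in $L^2$ finishes the proof.
\end{proof}

\subsection{Varying the horizontal periods}

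\begin{prop}\label{prop:density}
For almost every $\omega$ and every $T>0$, the occupation measures of $\Phi_{v_2}(p,\cdot)$ on $[0,T]$ have densities which are bounded in $L^2$, uniformly over regular points $p$.
\end{prop}
\begin{proof}
Let $\omega$ be typical and satisfy Lemma \ref{lem:drift}, and let $v=v_2(\omega)$. Choose a linear space $\mathcal A$ of smooth closed real 1-forms, all vanishing on an open neighbourhood $U$ of $\Sigma$, which maps isomorphically onto
\[\Big\{[\alpha]\in H^1(M,\Sigma;\R):\int_M\alpha\wedge\ud y=0\Big\}.\]
For small $\alpha\in\mathcal A$, the form $\omega_\alpha=\omega+\alpha$ defines a translation surface of area one with the same horizontal foliation as $\omega$. These surfaces form a neighbourhood of $\omega$ in its leaf of the foliation of $\cH$ on which the imaginary parts of the periods are constant.

We may assume that $|\alpha|\leq\frac12|\omega|$ pointwise. For $t\geq0$ we then have
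\[|g_{-t}\omega_\alpha-g_{-t}\omega|=e^{-t}|\alpha|\leq\tfrac12|g_{-t}\omega|.\]
So the norms $|\cdot|_{-t}$ of the two surfaces agree up to a factor of 2. Suppose that $\omega_\alpha$ is typical. The sum of its first two Oseledets spaces consists of the classes $u$ with $|u|_{-t}\leq e^{-\lambda_2t+o(t)}$, so it is spanned by $[\ud y]$ and $v$. Its second Oseledets space is symplectically orthogonal to $\ud x+\alpha$, and is therefore spanned by
\[v-c(\alpha)[\ud y],\qquad\text{where}\quad c(\alpha)=\int_M\alpha\wedge v.\]
The primitive of this class on $\omega_\alpha$ is $H_v-c(\alpha)y$, by uniqueness in Proposition \ref{prop:primitive}. The linear form $c$ on $\mathcal A$ is non-zero, since $v$ and $[\ud y]$ are independent.

Fix a short segment $J\subset U$ of a regular vertical orbit of $\omega$. It is also vertical for every $\omega_\alpha$. By Lemma \ref{lem:drift}, for almost every small $\alpha$ the occupation measure of $H_v-c(\alpha)y$ on a lift of $J$ has a density in $L^2$. By (F1) for $\omega_\alpha$, the occupation measure on any vertical segment of length $T$ is dominated by a sum of a bounded number of translates of this measure. So the conclusion holds for almost every small $\alpha$ for which $\omega_\alpha$ is typical.

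Let $\mathcal B$ be the set of typical surfaces for which the conclusion fails. We have shown that almost every $\omega$ has a neighbourhood in its leaf in which $\mathcal B$ is null. The Masur-Veech measure is smooth in period coordinates, so Fubini's theorem gives $\PP(\mathcal B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:temporal}]
Only the dimension of the graph remains to be computed. By Proposition \ref{prop:density} there are a constant $C_0$ and a set $K'$ of positive measure on which the following holds. For every regular $p$, the function $\Phi_v(p,\cdot)/|v|_0$ on $[0,2]$ is bounded by $C_0$, and its occupation density has squared $L^2$ norm at most $C_0$.

Suppose that $g_{-t}\omega\in K'$ and put $\rho=e^{-t}$, so that $|v|_{-t}=\rho^{\lambda_2+o(1)}$. Let $I$ be any interval of length $2\rho$. By \eqref{eq:scaling}, $V$ varies by at most $2C_0|v|_{-t}$ on $I$, and
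\[\Leb\{(s,s')\in I^2:|V(s)-V(s')|\leq\rho\}\leq2C_0\,\rho^3/|v|_{-t}.\]
By the first bound, the graph of $V$ over $[0,T]$ is covered by $\rho^{-(2-\lambda_2)+o(1)}$ squares of side $\rho$. So its dimension is at most $2-\lambda_2$.

Let $\chi$ be the lift of Lebesgue measure on $[0,T]$ to the graph. Summing the second bound over $O(1/\rho)$ intervals gives
\[(\chi\times\chi)\{|\xi-\xi'|\leq\rho\}\leq\rho^{2-\lambda_2+o(1)}.\]
By Lemma \ref{lem:times}, for every $\eta>0$ and all large $t$ the interval $[t/(1+\eta),t]$ contains a visit time to $K'$. So this estimate holds for all small $\rho$. Hence $\chi$ has finite $\gamma$-energy for every $\gamma<2-\lambda_2$, and the graph has dimension at least $2-\lambda_2$ by \cite[Chapter 8]{Mat}.
\end{proof}

\end{document}
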